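# Every finite group is a direct factor of a group of metabelian order type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two finite groups have the same order type if they have equally many elements of each order. We prove that every finite group is a direct factor of a group with the order type of a metabelian group. We also prove that infinitely many direct powers of $A_5$ have the order type of a solvable group of derived length 3, and that derived length 2 is impossible. This answers negatively a Kourovka Notebook question on groups with trivial solvable radical.

## 1. Introduction

All groups are finite. Put $e_G(n)=|\{g\in G:g^n=1\}|$. By Möbius inversion, $G$ and $H$ have the same order type exactly when $e_G=e_H$. We then write $G\sim H$.

In 1987 Thompson asked whether a group with the order type of a solvable group is solvable [KM, Problem 12.37]. Piwek [Pi] found a counterexample by a computer search among direct products of small groups. Müller [Mü] then found one of order $2^{13}3^47^3$.

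To my knowledge these are the strongest negative results so far. In both, the only nonabelian composition factor is $\mathrm{PSL}_2(7)$, and the nonsolvable group has nontrivial solvable direct factors. Piwek's numerical search failed for $A_5$. In the positive direction, every simple group is determined by its order type [VGM].

Piwek's motivating question is which properties of a group the order type detects. In particular, does a solvable order type restrict the nonabelian composition factors at all? Following these counterexamples, the Kourovka Notebook [KM] also asks: "Is it true that a group having the same type as a group with trivial solvable radical must also have trivial solvable radical?" We answer both questions negatively.

**Theorem A.** *For every finite group $H$ there are an integer $k\ge1$ and metabelian groups $G_1,G_2$ such that $H^k\times G_1\sim G_2$.*

**Theorem B.** *There is an integer $m\geq 1$ such that, for every sufficiently large multiple $k$ of $m$, the group $A_5^k$ has the order type of a solvable group of derived length 3. No group $A_5^k$ with $k\geq1$ has the order type of a metabelian group.*

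Theorem A has the following immediate consequence.

**Corollary.** *Suppose a property holds for all metabelian groups, passes to direct factors, and depends only on the order type. Then it holds for all finite groups.*

For example, the order type does not detect $p$-solvability for any prime $p$, or the absence of any given nonabelian composition factor. Nor does it detect derived length or Fitting height at most $h$, for any $h\ge2$.

"Metabelian" cannot be replaced by "supersolvable" in Theorem A. Indeed $e_G$ detects a normal Sylow subgroup $P$ and determines $e_{G/P}$, so it detects Sylow towers.

Groups of the same order type are Gassmann equivalent in their regular representations. So by Gassmann's criterion (see [Pe]), for $k$ as in Theorem B, every Galois extension $L/\mathbb Q$ with group $S_{60^k}$ has two subfields with the same Dedekind zeta function, such that $L$ is solvable over one and has group $A_5^k$ over the other.

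**Method.** The main construction (Section 3) gives metabelian groups that store many binary digits, relative to the logarithm of their order, in such a way that $e_G$ is an affine function of the digits. Sections 4 and 5 prove the two theorems and are independent of each other.

The use of multiplicative relations among the functions $e_G$ is Piwek's idea. Series and parallel composition are borrowed from the study of the Tutte polynomial, as in [JVW]. The proofs use neither computer calculation nor the classification of finite simple groups. The groups obtained are enormous.

## 2. Gadgets and networks

Fix $E>1$ and put $R=\mathbb Z/E$. From now on all groups have exponent dividing $E$, and $n,d$ denote divisors of $E$. For abelian $A$, let $A[n]=\{a:na=0\}$. We write $\mathbb E$ for a uniform average and $v_\ell$ for the $\ell$-adic valuation.

A *gadget on $A$* is an extension $1\to V\to G\to A\to1$ with $A$ abelian. Usually $V$ is abelian, and we put $|V|_n=|V[n]|$. When $E=30$ we allow any $V$, and let $|V|_n$ be the largest divisor of $|V|$ composed of primes dividing $n$. The two definitions agree when both apply.

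The *weight* and the *total* of a gadget are
$$F(n,a)=\frac{|\{g\in G: g\mapsto a,\ g^n=1\}|}{|V|_n}\quad(a\in A[n]),\qquad Z(n)=\mathop{\mathbb E}_{a\in A[n]}F(n,a).$$
Thus
$$e_G(n)=|V|_n\,|A[n]|\,Z(n).\tag{1}$$
Weights are *invariant*, meaning unchanged when $a$ is multiplied by a unit of $R$.

Pulling a gadget back along $A'\to A$ pulls back its weight. Taking a fibre product over $A$ multiplies weights. Both operations give subgroups of direct products, so they preserve bounds on exponent and derived length.

If $A=A_{\rm ext}\times A_{\rm int}$, we may regard the weight as a function of the *external* variables by averaging over $A_{\rm int}[n]$. In products, the internal variables of different factors are kept separate.

Fix a divisor $u>1$ of $E$ and put
$$t_n=u/\gcd(u,n),\qquad \nu(d)=E-E/d.$$

**Lemma 1.** *There are positive integers $M,w_0$ such that, with $T_n=t_n^M$, the following holds. For every integer $w\ge w_0$ and every invariant $h:R^{12}\to\{0,1\}$ with $h(0)=0$, there is a gadget on $R^{12}$ with abelian kernel and weight*
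$$T_n^{\,w\nu(\operatorname{ord}z)+h(z)}.$$
*We may also require $T_n\equiv1$ modulo the largest divisor of $(E!)^{13}$ prime to $t_n$.*

*Proof.* Let $\zeta$ be a primitive $E$th root of unity. For $\lambda\in\operatorname{Hom}(R^{12},R)$, let $z$ act on $\mathbb Z[\zeta]/(u)$ by $\eta=\zeta^{\lambda(z)}$. If $nz=0$, then $1+\eta+\dots+\eta^{n-1}$ equals $n$ when $\eta=1$, and $0$ otherwise. So the semidirect product has exponent dividing $E$ and weight $t_n^{\varphi(E)[\lambda(z)\ne0]}$.

The indicators of the kernels of the $\lambda$ span the invariant rational functions, because their Fourier transforms are multiples of the indicators of the cyclic subgroups of the dual group. Hence each $h$ is a rational combination of the functions $[\lambda\neq0]$. Also
$$\sum_\lambda[\lambda(z)\ne0]=E^{11}\nu(\operatorname{ord}z).$$
There are finitely many $h$. So for $M$ sufficiently divisible and then $w$ large, $M(w\nu+h)/\varphi(E)$ is a nonnegative integer combination of the $[\lambda\ne0]$. Take the corresponding direct sum of modules. ∎

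We call these gadgets *gates with parameter $w$*. A *network* is a product of gates, pulled back along homomorphisms $A_{\rm ext}\times A_{\rm int}\to R^{12}$ that are jointly injective. A gate *reads* the twelve components of its homomorphism. Networks are metabelian.

For rationals, $x\equiv y\pmod\mu$ means that $(x-y)/\mu$ has denominator prime to $\mu$. For invariant rational functions on an abelian group $A$, write $f\approx g\pmod\mu$ if their Fourier coefficients $\mathbb E f\bar\psi$ and $\mathbb E g\bar\psi$ are congruent modulo $\mu$ for every character $\psi$. This implies pointwise congruence. Conversely, it follows from pointwise congruence modulo $\ell^{v_\ell(\mu|A|)}$ for all primes $\ell\mid\mu$.

The relation $\approx$ is preserved by pull-back and by averaging over the fibres of a surjection. It is also preserved on multiplying by a function whose Fourier coefficients have denominators prime to $\mu$.

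When $t_n>1$, let $S_n$ be the set of primes dividing $t_n(T_n-1)$. It contains all primes up to $E$. The weight of a network satisfies:

* **(N1)** $F(n,\cdot)\approx1\pmod\ell$ for every prime $\ell\mid T_n-1$.
* **(N2)** $|A_{\rm int}[n]|\,F(n,a)$ is an integer congruent to $[a=0]$ modulo $t_n^w$, where $w$ is the least parameter of its gates.

Here (N1) holds for each gate because $v_\ell(T_n-1)>v_\ell(E^{12})$. For (N2), every nonzero assignment of the variables gives some gate a nonzero input.

## 3. Memories

Fix $d>1$, a prime $q\mid d$, a parameter $w\ge w_0$, an abelian group $A$, and homomorphisms $s,\sigma:A\to R$. Call $a\in A$ *active* if $s(a)$ has order $d$ and $\sigma(a)=0$.

Fix *addresses* $\mathbf a_1,\dots,\mathbf a_\kappa$. These are distinct active elements of order $d$, all with the same image $s_0$ under $s$.

**Proposition 2.** *Let $N$ be a sufficiently large multiple of $\kappa2^{\kappa^2}$, and put $L=10N$. There are networks with external group $A$ and weights $F_D$, indexed by $D\in\mathbb Z^\kappa$ with $|D_i|\le2^{N-2}$, with the following properties.*

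1. *The internal group is $\mathbb F_q^{\kappa+4L}$. There are $L$ gates, all with parameter $w$, and only their input maps depend on $D$. The number of gates reading anything about $a$ besides $s(a),\sigma(a)$ is bounded independently of $N$.*
2. *The weight $P(n,a)$ obtained by replacing every $h$ by $0$ is independent of $D$. It equals $T_n^{wL\nu(d)}$ at an address, and $T_n^{wL\nu(n)}$ if $(s(a),\sigma(a))$ has order $n$.*
3. *If $a$ is inactive, then $F_D(n,a)=P(n,a)$. If $a$ is active, then*
$$F_D(n,a)=P(n,a)\left[\Big(1+\frac{T_n-1}q\Big)^L+\frac{q-1}{q^\kappa}\Big(\frac{T_n-1}{q^3}\Big)^L\Sigma(a)\right].\tag{2}$$
*Here $\Sigma(a)=D_i+2^N-1$ if $\langle a\rangle=\langle\mathbf a_i\rangle$, and $\Sigma(a)=0$ if there is no such $i$.*

We call this family a *memory for $d$*, with *data* $D$. Note that $F_D(n,\cdot)$ is independent of $D$ unless $d\mid n$.

*Proof.* **Encoding the data.** Write an element of $\{0,\dots,2^N-1\}^\kappa$ as an $N\times\kappa$ matrix of binary digits, with the most significant row first. Cut it into $N/\kappa$ square matrices, called *letters*. Call the element *typical* if no letter occurs more than $2N/(\kappa2^{\kappa^2})$ times.

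By the law of large numbers, the proportion of typical elements tends to 1. For a proportion at least $2^{-\kappa}$ of the vectors $D'$, the vector $D''$ defined by
$$D_i'+D_i''=D_i+2^N-1$$
also lies in $\{0,\dots,2^N-1\}^\kappa$. So for large $N$ we can choose both $D'$ and $D''$ typical.

List the letters of $D'$ and then those of $D''$. Append padding letters so that every letter occurs exactly $4N/(\kappa2^{\kappa^2})$ times. The multiset of letters is now independent of $D$.

**The inputs.** The internal variables are $z\in R[q]^\kappa$ and $x_j\in R[q]^4$ for $j\in\mathbb Z/L$. Gate $j$ reads $s(a),\sigma(a),x_j,x_{j+1}$ and two further linear forms, which are zero unless specified.

A *separator* is a run of $\kappa$ gates reading $z_1,\dots,z_\kappa$ respectively. The *block* of a letter has one gate for each row $(\epsilon_1,\dots,\epsilon_\kappa)$, and that gate reads $\sum\epsilon_iz_i$.

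Around the cycle, place a *head*, followed by the blocks of the listed letters in order. Put a separator before each block and after the last one. This leaves $2N-\kappa$ gates for the head, which is described below and does not depend on $D$.

**Proof of (2) in the list.** Take all $h=0$, and fix $a$ and $z$. If $z=0$, the letters play no role.

If $z_i\ne0$, then the order of the input of the $i$th gate of each separator does not depend on the $x_j$. These gates therefore cut the cycle into arcs, and the average over the $x_j$ is a product over the arcs. One arc contains the head. Each of the others contains exactly one block, and its contribution depends only on that letter. So the product is independent of $D$.

In the two special cases stated, all inputs have order $d$, respectively $n$, which gives the stated values of $P$.

**The functions $h$.** Set $h=0$ when $a$ is inactive. For active $a$, write $s(a)=cs_0$ with $c\in(\mathbb Z/d)^\times$, and identify $R[q]$ with $\mathbb F_q$ by $(d/q)s(a)\mapsto1$. This identification makes the definitions below invariant.

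To gate $j$ we assign a $0/1$ matrix $U_j$ indexed by $\mathbb F_q^2$, depending on its inputs other than $x_j,x_{j+1}$. Let $\mathsf J$ denote an all-ones matrix. Define $h$ to be the $(x_j,x_{j+1})$ entry of the $0/1$ matrix
$$\widetilde U_j=U_j\otimes I_q\otimes \mathsf J_q+(\mathsf J_{q^2}-U_j)\otimes \mathsf J_q\otimes I_q .$$

Single out four elements of $\mathbb F_q^2$, with matrix units $\mathsf E_{ij}$ for $1\le i,j\le4$. Choose jointly injective forms $\lambda_r:A\to R$. The matrices in the head are, in order, $\mathsf E_{44}$, $\mathsf J$, a list of *tests*, identity matrices as filler, and $\mathsf E_{11}$.

A test has matrix $I$ if its condition holds and $0$ otherwise. The conditions are
$$\textstyle\sum_i z_i=1;\qquad z_i=0\text{ or }z_j=0\quad(i<j);\qquad z_i=0\text{ or }\lambda_r(a)=c\lambda_r(\mathbf a_i)\quad(\text{all }i,r).$$
Each uses at most two further forms. They all hold exactly when, for some $i$, $z$ is the $i$th unit vector and $a=c\,\mathbf a_i$.

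A gate in a block of $D'$ or $D''$ gets the matrix
$$\begin{pmatrix}1&\epsilon&\epsilon&0\\0&1&1&0\\0&1&1&0\\0&0&0&1\end{pmatrix},\qquad \epsilon=\Big[\sum\epsilon_iz_i\ne0\Big],$$
extended by zeros. The first gate after the last block of $D'$ gets $\mathsf E_{11}+\mathsf E_{24}+\mathsf E_{44}$, and so does the first gate after the last block of $D''$. All remaining gates get $I$.

The displayed matrix sends the row $(1,x,x,y)$ to $(1,2x+\epsilon,2x+\epsilon,y)$. The matrix $\mathsf E_{11}+\mathsf E_{24}+\mathsf E_{44}$ sends that row to $(1,0,0,x+y)$. If the tests hold, the product of the head is $\mathsf E_{41}$. Hence $\operatorname{tr}\prod U_j$ equals $D_i'+D_i''$ if the tests hold, and $0$ otherwise.

**Proof of formula (2).** For active $a$, the orders of the inputs do not depend on the internal variables, since $q\mid d$. Writing $T=T_n$, we get
$$F_D/P=\mathbb E_z\ q^{-4L}\operatorname{tr}\prod_j\big(\mathsf J_{q^4}+(T-1)\widetilde U_j\big).$$
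Split each of the last two tensor factors into constant vectors and vectors of sum zero. The $j$th matrix becomes the direct sum of

* one copy of $(q^2+q(T-1))\mathsf J_{q^2}$,
* $q-1$ copies of $q(T-1)U_j$,
* $q-1$ copies of $q(T-1)(\mathsf J-U_j)$,
* a zero matrix.

The third kind contributes nothing, because one $U_j$ equals $\mathsf J$. The first two kinds give the two terms of the formula. ∎

## 4. Proof of Theorem A

Regard each $e_G$ as an element of $\prod_{n\mid E}\mathbb Q_{>0}$. Let
$$\chi(f)=\sum_n\chi_n(f(n))$$
be a homomorphism from this multiplicative group to $(\mathbb Q,+)$ that vanishes on $e_G$ for every metabelian $G$.

We will choose $E$, depending on $H$, so that every such $\chi$ vanishes on $e_H$. Then $e_H$ lies in the rational span of the metabelian $e_G$. Since $e_{G\times G'}=e_Ge_{G'}$, clearing denominators gives $e_H^k=e_{G_2}/e_{G_1}$ with $G_1,G_2$ metabelian. This is Theorem A.

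### 4.1 A vanishing criterion

**Lemma 3.** *Let $Y\ge3$, $\Lambda\le Y$ and $Z\le Y^{21}$ be positive integers. Let $\psi:\mathbb Q_{>0}\to\mathbb Q$ be a homomorphism that is constant on $\{Z+\Lambda j:0\le j\le Y^{20}\}$. Then $\psi(\ell)=0$ for every prime $\ell\le Y$ not dividing $\Lambda$.*

*Proof.* Let $x\in[Y^2,Y^6]$ be prime to $\Lambda$. Choose an integer $x'$ with $xx'=Z+\Lambda j$ and $0\le j<x$. Then $(x+\Lambda)x'=Z+\Lambda(j+x')$, and $j+x'\le Y^6+Y^{19}+Y\le Y^{20}$. So $\psi(x+\Lambda)=\psi(x)$.

Thus on such $x$ the value $\psi(x)$ depends only on $x\bmod\Lambda$. Using representatives in $[Y^2,Y^3]$, we see that $\psi$ induces a homomorphism $(\mathbb Z/\Lambda)^\times\to\mathbb Q$, which must be zero. Finally, $\psi(\ell)=\psi(\ell x)-\psi(x)=0$ for any such representative $x$. ∎

Given a surjection $G\to\mathbb Z/q$ with $q$ prime, let $c_i$ count the solutions of $g^n=1$ above $i$. Power maps show that $c_1=\dots=c_{q-1}$. Put
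$$\alpha(n)=c_0+(q-1)c_1=e_G(n),\qquad\beta(n)=c_0-c_1.$$
The direct product of two such groups, with the sum of their maps, multiplies both $\alpha$ and $\beta$. Their fibre product multiplies each $c_i$.

For a prime $\ell$, call $(n,\ell)$ *soft* if $v_\ell(\alpha(n))>v_\ell(\beta(n))$ for some metabelian $G$ and some such surjection. In that case $q\mid n$, since otherwise $c_1=0$.

**Proposition 4.** *If $(d,\ell)$ is soft and $E/d$ has a prime divisor $p\ne\ell$, then $\chi_d(\ell)=0$.*

*Proof.* Fix $p$, and take $u$ in Section 2 to be the $p$-part of $E$. Both steps below use downward induction, under divisibility, over the $d>1$ with $t_d>1$. When $t_n=1$, all network weights at $n$ equal 1.

**Step 1: $\chi_d(\ell)=0$ for every prime $\ell\notin S_d$.**

Let $K$ be a multiple of 20. Take a memory for $d$ with $w=w_0$, $A=R\times R^K$, $s$ the first coordinate, and $\sigma=0$. Its addresses are
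$$(s_0;\underbrace{s_0,\dots,s_0}_{j},0,\dots,0),\qquad0\le j\le K.$$
On each of the last $K$ coordinates put one more gate, with $h=0$ and parameter $w'$. Take $w'$ maximal such that $y=T_d^{w'\nu(d)}\le2^{N-2}$.

Let $Z_D$ be the total of this network. By (1), $\chi(Z_D)=0$.

For $n\ne d$, the term $\chi_n(Z_D(n))$ is independent of $D$. This is clear if $d\nmid n$ or $t_n=1$. Otherwise $\chi_n$ is supported on $S_n$ by induction, and (N1) and (N2) determine the valuations of $Z_D(n)$ at those primes. Hence $\chi_d(Z_D(d))$ is also independent of $D$.

Multiply $Z_D(d)$ by $|(A\times A_{\rm int})[d]|$. By formula (2) we obtain the integers
$$Z+\Lambda\sum_{j=0}^KD_jy^j,\qquad\Lambda=\varphi(d)(q-1)\big(q\,T_d^{w_0\nu(d)}(T_d-1)\big)^L,$$
with $Z$ independent of $D$. The sums cover all integers in $[0,y^K]$, and all primes dividing $\Lambda$ lie in $S_d$.

For $N$ large in terms of $K$, we have $y\ge2^{N/2}$, $\Lambda\le e^{CN}$ and $Z\le e^{CN}y^K$, where $C$ is independent of $K$. So for large $K$, Lemma 3 applies with $Y=y^{K/20}$. Now let $N\to\infty$.

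**Step 2: $\chi_d(\ell)=0$ whenever $(d,\ell)$ is soft and $\ell\neq p$.**

By Step 1 we may assume $\ell\mid T_d-1$. Let $G\to\mathbb Z/q$ witness softness. Take a memory for $d$ with $A=R[d]$, $s$ the inclusion, $\sigma=0$ and one address $\mathbf a$. Fix $N$ with $2^{N-2}\ge\prod_{\ell'\in S_d}\ell'$, and fix a surjection $A\to\mathbb Z/q$.

Form the network with weight $F=F_DF_0^{m-1}$, and take its fibre product with $G^j$ over $\mathbb Z/q$. The integers $j,m$ are chosen below. The result is metabelian. Its function $e_D(n)$ is independent of $D$ unless $d\mid n$ and $t_n>1$. In that case, up to a positive factor independent of $D$,
$$e_D(n)=\alpha(n)^j\,\mathbb EF+\beta(n)^j\,\mathbb E\gamma F,\tag{3}$$
where $\gamma$ is the pull-back to $A$ of the sum of the nontrivial characters of $\mathbb Z/q$.

At $n=d$ the right side of (3) has the form $a+bD$, with
$$b=b_0\,F_0(d,\mathbf a)^{m-1}(\alpha^j-\beta^j).$$
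Here $b_0\ne0$ is independent of $j,m$, so $v_\ell(b/\beta^j)=v_\ell(b_0)$.

By (N1), $F_0^m\to1$ $\ell$-adically as $m$ runs through the powers of $\ell$. Also $\mathbb E\gamma=0$ and $(\alpha/\beta)^j\to0$. Hence $v_\ell(a)\ge v_\ell(b)$ for all large $j$ and all large powers $m$ of $\ell$.

Fix such a $j$. By (N2), $F(n,x)/F(n,0)$ has $p$-adic valuation at least $m$ for $x\ne0$. So for large $m$, the valuation $v_p(e_D(n))$ is that of the contribution of $0\in A$, which is independent of $D$.

Now let $n$ be a proper multiple of $d$ with $t_n>1$, and let $\ell'\neq p$ be a prime. If $\ell'\notin S_n$, or if $(n,\ell')$ is soft, then $\chi_n(\ell')=0$ by Step 1 or by induction. Otherwise $v_{\ell'}(\beta(n))\ge v_{\ell'}(\alpha(n))$, and (N1) shows that the right side of (3) has $\ell'$-adic valuation $jv_{\ell'}(\alpha(n))$. Thus $\chi_n(e_D(n))$ is independent of $D$.

It follows that $\chi_d(a+bD)$ is independent of $D$. After scaling, $a$ and $b$ are coprime integers and $\ell\nmid b$. By the Chinese remainder theorem, one permitted $D$ makes $a+bD$ divisible by no prime in $S_d$. Another makes it divisible by $\ell$ and by no other prime in $S_d$. Comparing the two and using Step 1 gives $\chi_d(\ell)=0$. ∎

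### 4.2 The choice of $E$

Let $\pi$ be the set of primes dividing $|H|$. Let $\mathcal L\supseteq\pi$ be the finite set of primes dividing some value of $e_H$.

**Lemma 5.** *For every odd prime $\ell$ there is a prime $r>\ell$ such that:*

* *$r$ is a primitive root modulo $\ell$;*
* *for every $p\in\pi\setminus\{\ell\}$, we have $r\equiv1\pmod p$, and the order of $p$ modulo $r$ is prime to $\ell-1$.*

*Proof.* Let $p$ range over $\pi\setminus\{\ell\}$. Put $m=8(\ell-1)\prod p$, $F=\mathbb Q(\zeta_m)$ and $F'=F(p^{1/m}:p)$.

By Kummer theory, any field between $F$ and $F'$ is generated over $F$ by positive real $m$th roots $\rho$ of products of these primes. Suppose that field is abelian over $\mathbb Q$. Then $\mathbb Q(\rho)$ is real and Galois, so the conjugates of $\rho$ lie in $\{\pm\rho\}$ and $\rho^2\in\mathbb Q$. As $F$ contains every $\sqrt p$, we get $\rho\in F$. Hence $F'\cap\mathbb Q(\zeta_{m^2\ell})=F$.

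By Chebotarev's theorem, infinitely many primes $r$ split completely in $F'$, satisfy $r\equiv1+m\pmod{m^2}$, and are primitive roots modulo $\ell$. Each $p$ is an $m$th power modulo such an $r$. So its order divides $(r-1)/m$, which is prime to $m$. ∎

Choose $E$ divisible by $|H|$, by every $\ell\in\mathcal L$, and by such a prime $r_\ell$ for each odd $\ell\in\mathcal L$. Then enlarge $E$, without adding primes, so that
$$v_\ell(E)\ge v_\ell(p^{\ell-1}-1)\qquad\text{for all }\ell\in\mathcal L\text{ and all primes }p\mid E,\ p\ne\ell.$$

We need one elementary gadget. Let $p\mid E/n$ be prime, let $f\mid n$, and let $t>1$ be a power of $p$ with $t\equiv1\pmod f$. Let $\mathbb Z/f$ act faithfully, by roots of unity, on the Galois ring of characteristic $p^{v_p(n)+1}$ with residue field $\mathbb F_t$. At $n$, the semidirect product has weight 1 at zero and weight $t$ elsewhere. Call it an *edge of weight $t$*.

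Fix $\ell\in\mathcal L$.

**Claim 1. If $\ell\mid n$ and $n\ne E$, then $(n,\ell)$ is soft.**

First suppose $\ell\mid E/n$, and let $i=v_\ell(n)$. The groups
$$\mathbb Z[\zeta_\ell]/(\ell^i(1-\zeta_\ell))\rtimes C_\ell\qquad\text{and}\qquad C_{\ell^i}\wr C_\ell$$
have exponent $\ell^{i+1}$. Their ratios $x=c_1/c_0$ are $\ell$ and $1/\ell$ respectively.

Fibre products multiply ratios, and direct products combine them by
$$x*x'=\frac{x+x'+(\ell-2)xx'}{1+(\ell-1)xx'}.$$
So we can realise $x=\ell^{-1}(\ell*\ell^2)\equiv1+\ell\pmod{\ell^2}$. For this ratio, $v_\ell(1-x)=1<v_\ell(1+(\ell-1)x)$, as required.

Otherwise choose a prime $p\mid E/n$ and put $a=v_\ell(p^{\ell-1}-1)$. Then $\ell^a\mid n$, and some power $t$ of $p$ satisfies $t\equiv1+\ell^a\pmod{\ell^{a+1}}$. Take the edge of weight $t$ on $\mathbb Z/\ell^a$, mapped onto $\mathbb Z/\ell$. Up to a common factor, $\beta=1-t$ and $\alpha=1-t+\ell^at$. Their valuations are $a$ and at least $a+1$.

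**Claim 2. If $\ell\nmid n$ and $\ell\mid e_H(n)$, then $(n,\ell)$ is soft and $E/n$ has a prime divisor other than $\ell$.**

The number of elements of order $j$ in $H$ is divisible by $\varphi(j)$. So there is $q\in\pi$ with $q\mid n$ and $q\not\equiv1\pmod\ell$, since otherwise $e_H(n)\equiv1\pmod\ell$. In particular $\ell$ is odd.

The number of $\ell'$-elements of $H$ is prime to $\ell$. Indeed, modulo $\ell$ it equals the number of those centralising a Sylow $\ell$-subgroup $P$, and $C_H(P)=Z(P)\times O_{\ell'}(C_H(P))$. By the same divisibility, there is therefore $p\in\pi\setminus\{\ell\}$ with $p\mid E/n$ and $p\not\equiv1\pmod\ell$.

Put $r=r_\ell$. We construct a metabelian $\ell'$-group $G=V\rtimes A$ with $\ell\mid e_G(n)$.

If $r\nmid n$, take an edge on $\mathbb Z/q$ whose weight is a power of $r$ congruent to $-1/(q-1)$ modulo $\ell$.

If $r\mid n$, let $t=p^o$, where $o$ is the order of $p$ modulo $r$. Then $t\not\equiv1\pmod\ell$. Choose $0\le j<\ell$ and $c\in\langle t\rangle\le\mathbb F_\ell^\times$ such that, in $\mathbb F_\ell$,
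$$r+1+j(t-1)=-1/(r-1),\qquad c^r=t^j.$$
On $\mathbb F_r^2$, pull back edges along $r+1$ pairwise independent linear forms. Choose their weights to be powers of $t$, with $j$ of them congruent to $c/t$ and the rest congruent to $c$. Each nonzero vector is killed by exactly one form. So modulo $\ell$ the sum of the weight over $\mathbb F_r^2$ is
$$1+(r-1)c^rt^{-j}\big(r+1+j(t-1)\big)=0.$$

In both cases $\ell\nmid e_V(n)$. Choose $A'\le A$ minimal with $\ell\mid e_{V\rtimes A'}(n)$, and map $A'$ onto a group of prime order $q'$. Then $\ell\mid\alpha$, while $(q'-1)\beta=q'c_0-\alpha$ is prime to $\ell$. This proves the claim.

**End of the proof.** By Claim 1 and Proposition 4, $\chi_n(\ell)=0$ whenever $\ell\mid n$ and $E/n$ has a prime divisor other than $\ell$.

Applying $\chi$ to $e_{C_{\ell^i}}/e_{C_{\ell^{i-1}}}$ gives $\sum_{\ell^i\mid n}\chi_n(\ell)=0$ for $1\le i\le v_\ell(E)$. For each positive value of $v_\ell(n)$, only one $n$ remains untreated. So $\chi_n(\ell)=0$ for all $n$ divisible by $\ell$.

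By Claim 2 and Proposition 4, the same holds when $\ell\nmid n$ and $\ell\mid e_H(n)$. Therefore
$$\chi(e_H)=\sum_{\ell\in\mathcal L}\sum_n\chi_n(\ell)\,v_\ell(e_H(n))=0.\qquad∎$$

## 5. Proof of Theorem B

Take $E=u=30$, so that $t_n=30/n$. Let $n,d$ range over $\{2,3,5,6,10,15\}$. The numbers $Q_n=e_{A_5}(n)/|A_5|_n$ are:

| $n$ | 2 | 3 | 5 | 6 | 10 | 15 |
|---|---|---|---|---|---|---|
| $Q_n$ | 4 | 7 | 5 | 3 | 2 | 3 |

We construct a gadget of derived length at most 3, of order dividing $60^k$, with $Z(n)=Q_n^k$ for these six $n$. Multiply it by an abelian group of squarefree exponent to bring its order to $60^k$. By (1), the result has the order type of $A_5^k$.

The gadget has four kinds of parts. A *seed* gives the right residues, and *slices* give the right order of magnitude. *Tuners* improve both approximations, and memories remove the remaining error exactly. For each $d$ we fix a prime $q\mid d$, used in all memories for $d$.

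### 5.1 Tuning stages

A *stage $(d,N)$* is a memory for $d$ with $A=R^2$, coordinates $(s,\sigma)$, one address and $w=w_0$. We treat $s$ as internal and write $\Psi_D(n,\sigma)$ for the weight. Proposition 2, (N1) and (N2) give the following.

* **(T1)** $\Psi_D(n,\sigma)$ is an integer prime to $T_n-1$. It is prime to $t_n$ if $\sigma=0$, and it is a power of $t_n$ if $\sigma$ has order $n$.
* **(T2)** $\Psi_D(n,\sigma)$ is independent of $D$ unless $\sigma=0$ and $d\mid n$. In that case $\Psi_D=\Psi_0+\delta_{d,N}(n)D$, where
$$\delta_{d,N}(n)=\frac{\varphi(d)(q-1)}{nq}\Big(\frac{T_n^{w_0\nu(d)}(T_n-1)}{q^3}\Big)^{10N}\le2^{-20N}\Psi_0 .$$
This is an integer whose set of prime divisors is $S_n$.
* **(T3)** For $\sigma\ne0$, the ratio $\Psi_D(n,\sigma)/\Psi_D(n,0)$ is at most 30. If $d=n$, it is at most $30\cdot2^{-N}$.

For (T3), bound the numerator by $T_n^{w_0L\nu(n)}$, and keep in the denominator only the terms where $s$ has order $n$.

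Now take $d=n$, and write $\delta_N=\delta_{n,N}(n)$ and $\epsilon_N=\delta_N/\Psi_0(n,0)$. The data $D$ multiply the weight at $\sigma=0$ by $1+\epsilon_ND$. By formula (2), $\Psi_0(n,0)$ is within a constant factor of
$$\big(T_n^{w_0\nu(n)}(1+(T_n-1)/q)\big)^{10N}.$$
So $\epsilon_N$ is within a constant factor of $\rho^N$, for a fixed $0<\rho<1$.

Call $x\in\mathbb Q$ *$N$-close* if $x\equiv1\pmod{\delta_N}$ and $|x-1|\le2^{N-3}\epsilon_N$.

**Lemma 6.** *There is $c>0$ such that the following holds for all large even $N,N'$ with $N<N'\le(1+c)N$. If $x$ is $N$-close, then $x/(1+\epsilon_ND)$ is $N'$-close for some integer $D$ with $|D|\le2^{N-2}$.*

*Proof.* For small $c$, both the integer $g=\delta_{N'}/\delta_N$ and the ratio $\epsilon_N/\epsilon_{N'}$ are at most $2^{N/4}$. The number $\xi=(x-1)/\epsilon_N$ has denominator prime to $g$. Choose an integer $D\equiv\xi\pmod g$ with $|D-\xi|\le g$. Then $|D|\le2^{N-2}$, and
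$$\frac x{1+\epsilon_ND}-1=\frac{\epsilon_N(\xi-D)}{1+\epsilon_ND}.$$
This is $\equiv0\pmod{\delta_{N'}}$, and its absolute value is at most $2g\epsilon_N\le2^{N'-3}\epsilon_{N'}$. ∎

Fix large even starting sizes $N_n$ and put $\mu_n=\delta_{n,N_n}(n)$. Choose them first for composite $n$. Then choose them for prime $d$, so large that
$$n\mu_n\mid\delta_{d,N_d}(n)\quad\text{whenever $d$ properly divides $n$.}\tag{4}$$
Write $\mu_n=\mu_n'\mu_n''$, where $\mu_n'$ is composed of the primes dividing $T_n-1$ and $\mu_n''$ of those dividing $t_n$. Put
$$\mu=30^{12}\prod_n\mu_n,\qquad m=\varphi(\mu).$$
For every prime power $\ell^a$ dividing $\mu$ and every integer $x$, we have $x^m\equiv0$ or $1\pmod{\ell^a}$, according as $\ell\mid x$ or not. Every prime dividing $\mu_n$ divides it at least twice.

### 5.2 The seed

**Lemma 7.** *There is a gadget of derived length at most 3 on a group $A_0$, with a surjection $\sigma:A_0\to R$, whose weight $B$ satisfies the following for each $n$.*

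1. *$B(n,\cdot)$ has positive integer values and integer Fourier coefficients, and $B(n,0)\equiv1\pmod{\mu_n''}$.*
2. *Every fibre of $\sigma$ on $A_0[n]$ contains a point whose weight is composed of primes dividing $t_n$.*
3. *$\mathbb EB\equiv Q_n^m\pmod{\mu_n'}$. The average $\bar B$ over $\ker\sigma\cap A_0[n]$ satisfies $v_\ell(\bar B)\le v_\ell(n)$ for all primes $\ell\mid\mu_n'$.*

*Proof.* We use gadgets on elementary abelian $q$-groups, each with a surjection onto $\mathbb F_q$. For $q\nmid n$ their weights will be 1. For $q\mid n$, let $B^0,B^1$ be the average weights above 0 and 1. In this proof put
$$\alpha=\frac{B^0+(q-1)B^1}q,\qquad\beta=\frac{B^0-B^1}q.$$
The fibre product over $\mathbb F_q$ (*parallel* composition) multiplies $B^0$ and $B^1$. The direct product with the sum map (*series* composition) multiplies $\alpha$ and $\beta$.

There are two building blocks. Let $W$ be abelian of order $y$, with a fixed-point-free automorphism of order $q$. In the following weights at $n$, replace $y$ by its part prime to $n$.

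* $\mathrm{Ed}(y)=W\rtimes C_q$ has weight 1 at zero and $y$ elsewhere.
* For $q=3$, let $\mathrm{He}(y)=W^3\rtimes P$, where $P$ is the nonabelian group of order 27 and exponent 3, acting by its usual monomial matrices. This is a gadget on $P/P'=\mathbb F_3^2$, which we map to the first coordinate. A noncentral element of $P$ fixes a copy of $W$, and a nontrivial central element fixes only zero. So the weight is $(1+2y^3)/3$ at zero and $y^2$ elsewhere.

Both have integer Fourier coefficients, because $q\mid y-1$ and $(1+2y^3)/3-y^2=(y-1)^2(2y+1)/3$.

For each $q$ we build a gadget with the following property. A prime $\ell\mid\mu$ divides $\alpha(n)$ exactly for the pairs $(n,\ell)$ listed here, and for those pairs $\ell\nmid\beta(n)$:
$$q=2:\ (2,2),(10,2);\qquad q=3:\ (3,7),(6,3),(15,3);\qquad q=5:\ (5,5).$$
Together these are exactly the pairs with $\ell\mid Q_n$.

**Case $q=2$.** Take $\mathrm{Ed}(3)$. Then $(\alpha,\beta)=(2,-1)$ for $n=2,10$, and $\alpha=1$ for $n=6$.

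**Case $q=5$.** Start with $\mathrm{Ed}(256\cdot81)$. Its $\alpha$ is odd, and $\alpha+4\beta=1$. Since $256\equiv81\equiv6\pmod{25}$, we have $5\mid\alpha$ for $n=10,15$, while $(\alpha,\beta)\equiv(4,3)\pmod5$ for $n=5$.

Put one copy in parallel with a series of $m-1$ copies. The new $\alpha$ is $\alpha^m+4\beta^m$. Modulo $\ell$ this is 1, 5 or 4, and the last case requires $\ell$ to divide the odd number $\alpha$. So it vanishes only for $(n,\ell)=(5,5)$. There the new $B^1$ is $\equiv\alpha^{-1}-\beta^{-1}\not\equiv0\pmod5$, so the new $\beta$ is a unit.

**Case $q=3$.** For $\mathrm{He}(y)$ we have $B^0=(1+6y^2+2y^3)/9$ and $B^1=y^2$. The ratios we need are:

| $y$ | 4 | 25 | 100 | 625 | 2500 |
|---|---|---|---|---|---|
| $B^1/B^0 \bmod 9$ | 1 | 4 | 1 | 1 | 4 |
| $B^1/B^0 \bmod 7$ | 4 | 4 | 6 | 6 | 1 |

Put $\mathrm{He}(100)$, two copies of $\mathrm{He}(2500)$, and $\mathrm{Ed}(4)$ in parallel. For $n=3$ the ratio is $1\bmod9$ and $3\bmod7$. For $n=6,15$ it is $4\bmod9$ and $4\bmod7$. Therefore:

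* $7\mid\alpha$ exactly when $n=3$;
* $3\mid\beta$ when $n=3$, and $3\mid\alpha$ when $n=6,15$.

Also $B^0$ is odd and prime to $B^1$. So $\alpha$ is odd and prime to $\beta$.

A series of $m$ copies has $(\alpha,\beta)\equiv(1,0)$, $(1,1)$ or $(0,1)$ modulo $\ell^2$. The pair $(1,1)$ does not occur for $\ell=3$. Seven such series in parallel have, respectively,
$$(\alpha,\beta)\equiv(1,0),\quad(3^6,3^6),\quad(42,43)\pmod\ell.$$
This gadget has the required property.

**Conclusion.** Take a series of $m$ copies of each of the three gadgets, and form the direct product of the three series. Part 1 holds because $B(n,0)$ is the $m$th power of an integer prime to $t_n$. For part 2, make the second coordinate of every copy of $\mathrm{He}$ nonzero when $3\mid n$; these coordinates are unconstrained. Finally,
$$\mathbb EB=\prod_{q\mid n}\alpha_q^m,\qquad\bar B=\prod_{q\mid n}\big(\alpha_q^m+(q-1)\beta_q^m\big).$$
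Each factor of $\bar B$ is congruent to $1$, $q$ or $q-1$ modulo $\ell^2$. The last case arises only for listed pairs, where $\ell\nmid q-1$. This proves part 3. ∎

### 5.3 Assembly

We choose parameters in this order: $C_1\ge1$, then $K$, then $r_2,r_3,r_5,r_6,r_{10},r_{15}$. Finally $k$ tends to infinity through multiples of $m$, and all inequalities are asserted for large $k$. We write $\asymp_K$ for equality up to a positive factor bounded above and below independently of $k$ and the $r_n$.

Put $\kappa=2K+2$. The external group is
$$A=R\times A_0\times R^K\times A_1,\qquad\text{with elements }(s,b,a_1,\dots,a_K,*).$$
Here $A_1$ is a padding group, specified below. Choose a multiple $N$ of $m|A|\kappa2^{\kappa^2}$ with $4k/K\le N\le5k/K$. The gadget is the product of the following parts.

**The seed** is placed on the coordinate $b$.

**Six memories.** For each $n$, take a memory for $n$ of size $N$ with $w=mw_0$. Its two homomorphisms are the coordinate $s$ and the zero map.

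Fix $s_n\in R$ of order $n$. Choose $b_0,b_1\in A_0[n]$ as in part 2 of Lemma 7, with $\sigma(b_0)=0$ and $\sigma(b_1)=s_n$. The addresses are
$$(s_n,b_i,\underbrace{s_n,\dots,s_n}_j,0,\dots,0)\qquad(i=0,1;\ 0\le j\le K).$$
Choose $A_1$ so that the product of $A$ with the six internal groups has order an $m$th power. Since $m\mid N$, this choice is independent of $N$.

**Six tuners.** These read $\sigma(b)$. For each $n$, take a sequence of even numbers that starts at $N_n$, has successive ratios in $[1+c/2,1+c]$, and ends at its first term that is at least $C_1N$. The tuner for $n$ consists of $m$ copies of the stage $(n,N')$ for each term $N'$, together with $mr_n$ *extra* copies of the stage $(n,N_n)$.

The stage sizes grow geometrically. So the parts described so far form a group of order at most $e^{C_2N}$, where $C_2$ depends on $C_1$ but not on $K$ or the $r_n$. Let $Z_*(n)\in[1,e^{C_2N}]$ be its total when all data are zero.

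**The slices.** For $p\in\{2,3,5\}$ and each divisor $f>1$ of $30/p$, let $V_{p,f}$ be a direct power of $\mathbb Z[\zeta_f]/(p)$ with multiplicity divisible by $m$. Let $a\in R$ act on it by $\zeta_f^a$. On each coordinate $a_i$ place the gadget $(\bigoplus V_{p,f})\rtimes R$.

Its weight at $n$ is 1 at zero. It is largest at elements of order $n$, where it equals
$$y_n=\prod_{p\nmid n,\ \gcd(f,n)>1}|V_{p,f}|.$$

To choose the multiplicities, consider the linear system
$$\sum_{p\nmid n,\ \gcd(f,n)>1}x_{p,f}=\xi_n.$$
With $\{p,q,r\}=\{2,3,5\}$, it has the solution
$$x_{p,q}=\tfrac12(\xi_{qr}+\xi_{pr}-\xi_r),\qquad x_{p,qr}=\xi_{qr}-x_{p,q}-x_{p,r}.$$
For $\xi_n=\log Q_n$, the numbers $e^{2x_{p,q}}$ are $3/2$, $9/7$ and $6/5$. These lie strictly between 1 and 2, so every $x_{p,f}$ is positive.

For large $K$, positivity persists for $\xi_n=\log Q_n-k^{-1}\log Z_*(n)$, since the perturbation is at most $5C_2/K$. Using this solution, choose $|V_{p,f}|^K\asymp_K e^{kx_{p,f}}$. Then
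$$y_n^K\asymp_K Q_n^k/Z_*(n).$$

Apart from the slices, only $O_K(1)$ gates read the $a_i$, and their weights are bounded. So with all data zero, the total of the whole gadget satisfies
$$Z(n)\asymp_K Z_*(n)\,y_n^K\asymp_K Q_n^k.\tag{5}$$
Since $2\le Q_n\le7$, for large $K$ we also have
$$y_n\le2^{N-2},\qquad y_n^K\ge2e^{C_2N}.\tag{6}$$

The $p$-part of the order of the whole gadget is at most
$$e^{C_2N}y_{30/p}^K\le O_K(1)\,e^{5C_2k/K}Q_{30/p}^k.$$
For $p=2,3,5$, the numbers $Q_{30/p}=3,2,3$ are smaller than the corresponding Sylow orders $4,3,5$ of $A_5$. So for large $K$ the order divides $60^k$. It does not depend on the data.

### 5.4 Setting the data

Start with all data zero, and treat $n=2,3,5,6,10,15$ in turn. The data for $n$ affect the total only at multiples of $n$, so earlier equalities are preserved.

Fix the current $n$. Let $\Phi(\sigma)$ be the product of all tuner weights at $n$. Write $Z(n)=Z^0+Z^1$, where $Z^0$ is the contribution from $\sigma(b)=0$.

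**Initial congruences.** We claim that
$$Z(n)\equiv Q_n^k\pmod{\mu_n},\qquad v_\ell(Z^0)\le0\quad(\ell\in S_n).\tag{7}$$

First work modulo $\mu_n'$. The following factors are all $\approx1$.

* The slices and the memory factors $P$ are, because the weight of each slice or gate involved is the $m$th power of an integer prime to $\mu_n'$.
* Each ratio $F_D/P$ is, by formula (2), because $N$ is a large multiple of $m|A|$.
* The function $\Phi$ is, by (T1), (T2) and (4), because the stages occur in sets of $m$.

Hence $Z(n)\equiv\mathbb EB$ and $nZ^0\equiv\bar B$ modulo $\mu_n'$. Part 3 of Lemma 7 now gives (7) at these primes.

Next work modulo $\mu_n''$. By (N2), only the zero assignment of the external and memory variables contributes. The averaging denominator is an $m$th power, and $B(n,0)\equiv\Phi(0)\equiv1$. So $Z(n)\equiv Z^0\equiv1\equiv Q_n^k$, which completes (7).

For any data, $Z(n)$ and $nZ^0$ are integers. Indeed, only primes dividing $n$ could occur in their denominators, and (N1) and Lemma 7 exclude these.

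**Initial sizes.** The data already set in a memory change its weight by a factor in $[1/2,2]$. Those in a stage of size $N'$ change its weight by a factor within $2^{-N'}$ of 1. So by (5), $Z(n)/Q_n^k$ lies between positive bounds that may depend on $K$ and the earlier $r_d$, but not on $r_n$ or $k$.

Outside the tuners, $b$ is read only by the seed and by $O_K(1)$ gates. There are $O(\log N)$ stages, so (T3) gives
$$Z^1/Z^0\le O_K(1)\,30^{O(\log N)}\,2^{-N}\longrightarrow0.$$

**Tuning.** Put $x=(Q_n^k-Z^1)/Z^0$. By (7), $x\equiv1\pmod{\mu_n}$. Also $x$ lies between positive bounds independent of $r_n$ and $k$. Setting the data of one stage $(n,N')$ to $D$ divides $x$ by $1+\epsilon_{N'}D$.

Take $r_n$ large. Setting $D=\pm1$ in some of the extra copies then achieves $|x-1|\le2\epsilon_{N_n}$, so that $x$ is $N_n$-close. Now apply Lemma 6 along the sequence of sizes, using one copy of each stage. At the end $x$ is $N'$-close for some $N'\ge C_1N$. Since $Q_n^k-Z(n)=(x-1)Z^0$, the new values satisfy
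$$(\delta_{N'}/n)\mid Q_n^k-Z(n),\qquad|Q_n^k-Z(n)|\le2^{-C_1N}Z^0.\tag{8}$$

**Exact correction.** Put $y=y_n$, $B_i=B(n,b_i)$, $\Phi_0=\Phi(0)$ and $\Phi_1=\Phi(s_n)$. At an address of the memory for $n$, each other memory is inactive and has weight $T_n^{wL\nu(n)}$. So by formula (2), the data $(D_{ij})$ of the memory for $n$ add to $Z(n)$ the amount
$$\Lambda\Big(B_0\Phi_0\sum_{j=0}^KD_{0j}y^j+B_1\Phi_1\sum_{j=0}^KD_{1j}y^j\Big),\tag{9}$$
where
$$\Lambda=\frac{\varphi(n)(q-1)}{|A[n]|\,q^\kappa}\Big(\frac{T_n^{6w\nu(n)}(T_n-1)}{q^3}\Big)^{L}.$$

For large $N$, the number $\Lambda B_0$ is a positive integer composed of primes in $S_n$. Moreover
$$\Lambda B_0\le e^{CN},\qquad Z^0\le e^{CN}\Phi_0y^K.$$
The constant $C$ comes only from the gates of the six memories. It is independent of $C_1$, $K$ and the $r_d$.

We may therefore fix $C_1$ at the outset so large that (8) gives
$$Q_n^k-Z(n)=\Lambda B_0\xi,\qquad\xi\in\mathbb Z,\quad|\xi|\le\Phi_0y^K/2.$$

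By (T1) and the choice of $b_1$, the integers $\Phi_0$ and $B_1\Phi_1$ are coprime. Write
$$\xi=\Phi_0X+B_1\Phi_1X',\qquad X,X'\in\mathbb Z,\quad0\le X'<\Phi_0.$$
A weight is at most the order of its gadget, so (6) gives $B_i\Phi_i\le e^{C_2N}\le y^K/2$. Hence $|X|\le y^K$ and $0\le B_0X'\le y^K$.

Take for $D_{0j}$ the base-$y$ digits of $|X|$, with the sign of $X$. Take for $D_{1j}$ the base-$y$ digits of $B_0X'$. These data are permitted by (6). By (9) they make $Z(n)=Q_n^k$.

After all six steps we have a group of derived length at most 3 with the order type of $A_5^k$.

### 5.5 Derived length 2 is impossible

Since $e_{A_5^k}(3)=21^k$, it suffices to show that $7\nmid e_G(3)$ for every metabelian $G$ of exponent dividing 30. We use the familiar evaluation of a ternary weight enumerator at a cube root of unity as a Gauss sum (compare [JVW]).

Let $V$ be the Hall $3'$-subgroup of $G'$, and let $P$ be a Sylow 3-subgroup of $G$. The group $G/V$ has a normal Sylow 3-subgroup, so all solutions of $g^3=1$ lie in $VP$.

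The subgroup $P'$ centralises $V$, and $P/P'$ is elementary abelian. Decompose $V$ into irreducible $P$-modules. Each nontrivial summand $V_i$ has order 4 or 25, and $P$ acts on it through a linear form $\lambda_i:P/P'\to\mathbb F_3$. As $25\equiv4$ and $4^3\equiv1\pmod7$,
$$e_G(3)=|P'|\sum_{a\in P/P'}\prod_i|V_i|^{[\lambda_i(a)\ne0]}\equiv|P'|\sum_{a\in P/P'}4^{\sum_i\lambda_i(a)^2}\pmod7.$$

Diagonalise the quadratic form $\sum\lambda_i^2$ over $\mathbb F_3$. The last sum becomes a product of factors equal to $3$, $1+2\cdot4$ or $1+2\cdot16$. None of these is divisible by 7. This completes the proof of Theorem B. ∎
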